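\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\W}{\overline{W}^{\eta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp bounds, an exact formula, and an obstruction for the effective energies of some conformal metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Kohn bounded the effective energies of the Kagome and Rotating Squares metamaterials from below by the squared distance to the isotropic compressions, assuming a strong penalty for change of orientation. We prove matching upper and lower bounds for every penalty, and for Kagome we find the optimal constants in the lower bound and the exact leading term. We then ask for the energy itself. For Rotating Squares it is given exactly by a one-cell formula near every isotropic compression except total collapse, where that formula fails. For Kagome there is no closed formula: the energy density is not definable in any o-minimal structure, and no bounded family of supercells computes it, even arbitrarily close to its zero set.
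\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies how much energy the Kagome and Rotating Squares metamaterials store near their soft modes, and whether that energy can be written down exactly.
\medskip

\noindent{\sc Motivation.}
Both structures are periodic lattices of springs that can contract isotropically at no cost. Li and Kohn \cite{LK,LKeff} showed that their continuum limits are hyperelastic. The main result of \cite{LK} is that the soft modes, meaning the deformations with zero effective energy, are the compressive conformal maps. It rests on a lower bound for the effective energy density $\W$, proved with an unspecified constant when the penalty $1/\eta$ for change of orientation is large enough. Boundary conditions that no soft mode can meet call for the values of $\W$ as well as its zero set. The introduction of \cite{LK} notes that no formula for $\W$ is available, and suggests that $\W$ should resemble the lower bound.
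\medskip

\noindent{\sc Mathematical context.}
The density $\W$ is an infimum over supercells of all sizes. In nonlinear homogenization one cell need not suffice \cite{Mu}. For nondegenerate materials, one cell does suffice near the rotations \cite{FT,CDKM,NS}. Those results do not cover our lattices, whose energy vanishes on the whole convex hull $K$ of $SO(2)$. There are nevertheless two natural candidates for a formula: the one-cell energy, which is an upper bound, and the convex envelope of the energy of a single triangle, which gives a lower bound.
\medskip

\noindent{\sc Main ideas and results.}
Precise statements are in Section \ref{sec:results}. Informally, we prove three things.
\begin{itemize}
\item For every $\eta>0$, $\W$ is comparable to $\dist^2(\cdot,K)$. For Kagome we find the best constants in the lower bound and the exact leading term near $K$. These results come from convexity and the geometry of one triangle.
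\item For Kagome both candidates are wrong, and no closed formula can replace them. Under a suitable small stress, a triangle has exactly two preferred states. The lattice can mix them only in the proportions $\frac12$ and $\frac12\pm\frac1{2N}$, $N=1,2,\dots$. Along a line segment, $\W$ therefore touches a supporting plane at infinitely many isolated points.
\item For Rotating Squares the one-cell energy is exact near $K\setminus\{0\}$, and we compute its leading term. Here a discrete Cauchy--Riemann estimate rules out any gain from larger cells. The exclusion of $0$ is necessary.
\end{itemize}
We do not find the Rotating Squares energy far from $K$, or its leading term at $0$. Our obstruction for Kagome applies near every compression with ratio in $[\frac12,1]$; whether a local formula exists at smaller ratios remains open.
\medskip

\noindent{\sc Related literature.}
\begin{itemize}
\item Conformal elasticity of such structures was developed in \cite{Cz}. The paper \cite{ALN} homogenizes the linearized lattices about a given twisted state, which is different from minimizing over all finite deformations. A continuum checkerboard with stiff squares is treated in \cite{DEK}.
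\item Kagome mechanisms with larger cells are studied in \cite{Ka,LKmech}. Our patterns consist of triangular twin domains, resembling those observed in quartz \cite{VT}. We do not claim that they are new as mechanisms. What we need is their classification.
\item The idea of proving a one-cell formula by adding a term that restores convexity and has a favorable average is from \cite{FT,CDKM,NS}. The determinant argument in Section \ref{sec:noformula} is a discrete form of the familiar rigidity of two incompatible matrices; see \cite{BJ}.
\end{itemize}

\section{Problem setup and main results}

\subsection{The two metamaterials and their effective energies}

We identify $\R^2$ with $\mathbb{C}$ and write a $2\times2$ matrix as $F=(a,b)$, meaning $Fz=az+b\bar z$. We use the norm $|F|^2=|a|^2+|b|^2$. Then $\det F=|a|^2-|b|^2$, and
\[
SO(2)=\{|a|=1,\ b=0\},\qquad K=\{cR:0\le c\le1,\ R\in SO(2)\}=\{|a|\le1,\ b=0\}.
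\]
The distances $\rho$ to $SO(2)$ and $d$ to $K$ are given by
\[
\rho(F)^2=(|a|-1)^2+|b|^2,\qquad d(F)^2=(|a|-1)_+^2+|b|^2 .
\]

We use exactly the models of \cite{LK}. A deformation $u$ is defined at the nodes, and $F_T$ is the gradient of its affine interpolant on a triangle $T$. Each triangle has energy $w(F_T)$, where
\[
w(F)=w_{\rm spr}(F)+\kappa\,\mathbf 1_{\{\det F\le0\}} .
\]

The \emph{Kagome} lattice consists of unit equilateral triangles joined at their corners, with hexagonal holes. Its edges have directions $\tau_j=e^{2\pi ij/3}$, $j=1,2,3$, and its periods are generated by the vectors $2\tau_j$. With $\gamma$ denoting the number of triangles per unit area,
\[
w_{\rm spr}(F)=\sum_{j=1}^3(|F\tau_j|-1)^2,\qquad \kappa=\frac{\sqrt3}{4\eta},\qquad\gamma=\frac1{\sqrt3}.
\]

The \emph{Rotating Squares} lattice consists of the black unit squares of a checkerboard, each cut into two triangles by a diagonal spring. We turn the reference lattice so that these diagonals are horizontal; this multiplies the argument of $\W$ on the right by a fixed rotation and changes neither $|a|$ nor $|b|$. The squares are then indexed by $x\in\Z^2$, with vertices $\sqrt2\,x\pm e_j/\sqrt2$, and the periods correspond to those $x$ with $x_1+x_2$ even. Here
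\[
w_{\rm spr}(F)=(|Fe^{i\pi/4}|-1)^2+(|Fe^{-i\pi/4}|-1)^2+2(|Fe_1|-1)^2,\qquad\kappa=\frac1{2\eta},\qquad\gamma=1 .
\]

Consider deformations $u(z)=\lambda z+\psi(z)$ with $\psi$ $k$-periodic, and let $\avg{\cdot}$ denote the mean over a period. Set
\begin{equation}\label{eq:cell}
\W_k(\lambda)=\gamma\inf_{\psi\ k\text{-periodic}}\avg{w(F_T)},\qquad \W(\lambda)=\inf_{k\ge1}\W_k(\lambda).
\end{equation}
For every $\eta>0$ and every bounded Lipschitz domain $\Omega$, the scaled lattice energies $\Gamma$-converge in the weak topology of $H^1(\Omega)$ to $\int_\Omega\W(Du)\,dx$; see \cite{LKeff} and \cite[Theorem 2.4 and Section 4.1]{LK}. Our theorems use only the definition \eqref{eq:cell}. Note that $w$, $\W_k$ and $\W$ are unchanged when their argument is multiplied on the left by a rotation.

\subsection{Our main results}\label{sec:results}

Theorem 2.5 of \cite{LK} says that if $\eta$ is below a threshold $\eta_0$, then $\W(\lambda)$ is at least a constant times
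\[
4|b|^2+(\lambda_1-1)_+^2+(\lambda_2-1)_+^2 ,
\]
where $\lambda=(a,b)$ has principal stretches $\lambda_1=|a|+|b|$ and $\lambda_2=\big||a|-|b|\big|$. This expression is comparable to $d(\lambda)^2$. We remove the threshold and prove the matching upper bound.

\begin{theorem}\label{thm:bounds}
There is an absolute constant $C$ such that for both metamaterials, all $\eta>0$ and all $\lambda$,
\[
C^{-1}\min\{1,1/\eta\}\,d(\lambda)^2\le\W(\lambda)\le C\,d(\lambda)^2 .
\]
\end{theorem}

The dependence on $\eta$ is optimal, since a reflection has $d=1$ and $\W\le\gamma\kappa$. The theorem shows that the effective energy of $u$ vanishes exactly when $Du\in K$ a.e. By Weyl's lemma, as in \cite[Theorem 2.9]{LK}, the soft modes are thus the holomorphic maps with $|u'|\le1$ for \emph{every} $\eta>0$.

For Kagome the constants can be identified. The range of $\eta$ in part (a) contains the range $\eta<\sqrt3/4$ obtained in \cite{LK}.

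\begin{theorem}\label{thm:sharp}
Consider the Kagome metamaterial and $\lambda=(a,b)$.
\begin{enumerate}
\item[(a)] If $\eta\le7\sqrt3/24$, then $\W(\lambda)\ge\sqrt3\,\big[(|a|-1)_+^2+\tfrac29|b|^2\big]$. Neither coefficient can be increased.
\item[(b)] For each $\eta>0$, $\W(\lambda)=\sqrt3\,\big[(|a|-1)_+^2+\tfrac12|b|^2\big]+O(d(\lambda)^3)$ as $d(\lambda)\to0$.
\end{enumerate}
\end{theorem}

One would like to replace (b) by an exact formula. The next result prevents this. Let
\[
\mathcal D=\{\tfrac12\}\cup\{\tfrac12\pm\tfrac1{2N}:N=1,2,\dots\}.
\]

\begin{theorem}\label{thm:comb}
Consider the Kagome metamaterial with any $\eta>0$. Let $B$ be an open ball centered at $cR$, where $\frac12\le c\le1$ and $R\in SO(2)$. There are an affine function $A\le\W$ and a segment $\lambda_t=(1-t)F_0+tF_1$, $0\le t\le1$, with $\lambda_{1/2}\in B$, such that
\[
\W(\lambda_t)=A(\lambda_t)\quad\Longleftrightarrow\quad t\in\mathcal D .
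\]
Moreover, for $t=\frac12\pm\frac1{2N}$ we have $\W_k(\lambda_t)=\W(\lambda_t)$ if and only if $N$ divides $k$.
\end{theorem}

To say what a closed formula is, we use o-minimal expansions of the real field \cite{vdD}. In these structures, every definable subset of $\R$ is a finite union of points and intervals. One such structure \cite{vdDM} contains every function built in finitely many steps from real constants, arithmetic, roots, $\exp$, $\log$, analytic functions restricted to compact boxes, case distinctions, and infima or suprema over finitely many real variables.

\begin{corollary}
On any ball $B$ as above, the Kagome density $\W$ is not convex, is not equal to $\min_{k\le k_0}\W_k$ for any $k_0$, and is not definable in any o-minimal expansion of the real field. In particular it is not semialgebraic.
\end{corollary}

\begin{proof}
The points $\lambda_t$ with $t$ near $\frac12$ lie in $B$. Between consecutive points of $\mathcal D$ the graph of $\W$ lies strictly above its chord, so $\W$ is not convex. For the second claim take $N>k_0$ large. Finally, the set $\{t\in[0,1]:\lambda_t\in B,\ \W(\lambda_t)=A(\lambda_t)\}$ is countably infinite, so it is not a finite union of points and intervals.
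\end{proof}

For Rotating Squares the outcome is the opposite. Define, for either lattice,
\begin{equation}\label{eq:V}
V(\lambda)=\inf_{D\in\R^{2\times2}}\tfrac12\big[w(\lambda+D)+w(\lambda-D)\big].
\end{equation}

\begin{theorem}\label{thm:rs}
Consider the Rotating Squares metamaterial with any $\eta>0$.
\begin{enumerate}
\item[(a)] $\W=\W_1=V$ on an open neighborhood of $K\setminus\{0\}$.
\item[(b)] Write $\beta_1+i\beta_2=b\bar a/|a|$ and $c=\min\{|a|,1\}$. As $\lambda=(a,b)$ tends to a point of $K\setminus\{0\}$,
\[
\W(\lambda)=\frac{2\beta_1^2}{1+c^2}+\frac{2\beta_2^2}{2-c^2}+\big(2|a|-2+\beta_1\big)_+^2+o\big(d(\lambda)^2\big).
\]
\item[(c)] Every neighborhood of $0$ contains matrices at which $\W<\W_1$.
\end{enumerate}
\end{theorem}

\section{Sharp bounds for the effective energy density $\W(\lambda)$}

This section proves Theorems \ref{thm:bounds} and \ref{thm:sharp}. Throughout the paper we use the following fact. A prescription $T\mapsto F_T$ comes from a deformation if and only if the prescribed edge vectors agree on shared edges and sum to zero around each hole. If the prescription is $k$-periodic, the deformation has the form $\lambda z+\psi$ with $\psi$ $k$-periodic.

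\subsection{Reduction to a single triangle}

The first assertion below is \cite[Lemma 3.3]{LK} in our notation.

\begin{lemma}\label{lem:avg}
If $u=\lambda z+\psi$ with $\psi$ periodic, then $\avg{F_T}=\lambda$. Hence $\W\ge\gamma\Phi$ for every convex function $\Phi\le w$. Also $\W\le\W_1\le\gamma V$.
\end{lemma}

\begin{proof}
Let $\tau$ be a direction of unit springs. Each triangle has one side parallel to $\tau$, and each such spring belongs to one triangle. The springs form straight lines, along which the vectors $F_T\tau$ telescope. So $\avg{F_T}\tau=\lambda\tau$ for two independent directions $\tau$. The second assertion is Jensen's inequality.

For the third, assign $\lambda+D$ and $\lambda-D$ to the two triangles (Kagome) or the two squares (Rotating Squares) of the unit cell. A hexagon closes because $\sum\tau_j=0$. A square hole closes because its opposite sides receive the same matrix.
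\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The three side lengths of a deformed triangle determine $F^TF$ linearly through their squares. Thus $w_{\rm spr}$ vanishes exactly on $O(2)$, and its Hessian there is positive in the normal directions. It also grows quadratically. By compactness, $w_{\rm spr}$ is comparable to $\dist^2(\cdot,O(2))$. This distance equals $\rho(F)$ when $\det F>0$, and it is always at least $\rho(F)-\sqrt2$. Therefore
\begin{equation}\label{eq:coercive}
w\ge C^{-1}\min\{1,\kappa\}\rho^2,\qquad w_{\rm spr}\le C\rho^2 .
\end{equation}
Since $d^2\le\rho^2$ and $d^2$ is convex, Lemma \ref{lem:avg} gives the lower bound.

For the upper bound let $m=\max\{|a|,1\}$. If $|b|<m$, choose
\begin{equation}\label{eq:pair}
F_\pm=(a_\pm,b),\qquad |a_\pm|=m,\qquad\tfrac12(a_++a_-)=a .
\end{equation}
Then $\det F_\pm>0$ and $\rho(F_\pm)=d(\lambda)$. If $|b|\ge m$, take $|a_\pm|=2|b|$ instead; then $\det F_\pm>0$ and $\rho(F_\pm)^2\le5d(\lambda)^2$. In both cases $V(\lambda)\le Cd(\lambda)^2$.
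\end{proof}

From now on $\eta$ is fixed, and constants may depend on it.

\subsection{The optimal constants for the Kagome metamaterial}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The deformed triangle has sides $\ell_j=|a+b\bar\tau_j^2|$ and area $\Delta=\frac{\sqrt3}4|\det F|$. We use the reverse Finsler--Hadwiger inequality \cite{FH},
\[
\sum_j\ell_j^2-4\sqrt3\,\Delta\le3\sum_{i<j}(\ell_i-\ell_j)^2 .
\]
(Write the sides as $y+z$, $z+x$, $x+y$ and put $s=x+y+z$. By Heron's formula the claim is $2\sum xy-\sum x^2\le\sqrt{3xyzs}$. Schur's inequality bounds the left side by $9xyz/s$, and $27xyz\le s^3$.)

Since $\sum\ell_j^2=3|a|^2+3|b|^2$, the left side equals $6\min\{|a|,|b|\}^2$. The mean side length $\bar\ell$ is at least $\max\{|a|,|b|\}$, by the triangle inequality. Hence
\[
w_{\rm spr}=3(\bar\ell-1)^2+\tfrac13\sum_{i<j}(\ell_i-\ell_j)^2\ge3\big(\max\{|a|,|b|\}-1\big)_+^2+\tfrac23\min\{|a|,|b|\}^2 .
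\]
Let $\Phi=3(|a|-1)_+^2+\frac23|b|^2$, which is convex. We have shown $w\ge\Phi$ when $|a|>|b|$. When $|a|\le|b|$ we get $\Phi-w_{\rm spr}\le G(|b|)-G(|a|)$, where $G(x)=\frac23x^2-3(x-1)_+^2$. This function increases from $G(0)=0$ to $G(9/7)=6/7$ and then decreases. So $\Phi-w_{\rm spr}\le6/7\le\kappa$. Thus $w\ge\Phi$ everywhere, and Lemma \ref{lem:avg} gives the bound.

The affine deformation shows that $\W\le\gamma w$. The first coefficient is optimal because $w=\Phi$ when $b=0$ and $|a|>1$. For the second, take $b=\frac34$ and $a\downarrow\frac34$. The sides tend to $\frac32,\frac34,\frac34$, and both $w$ and $\Phi$ tend to $\frac38$.
\end{proof}

Near $SO(2)$ we write $F=e^{i\theta}(1+p,q)$, meaning $a=e^{i\theta}(1+p)$ and $b=e^{i\theta}q$ with $p$ real. Then $\rho^2=p^2+|q|^2$, and $w$ is analytic in $(p,q)$ and independent of $\theta$. Expanding $|1+x|=(1+x)^{1/2}(1+\bar x)^{1/2}$ gives
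\[
\sum_j|1+x\bar\tau_j^2|=3+\tfrac34|x|^2+\tfrac38\re x^3+O(|x|^4).
\]
Inserting this in $w=3|a|^2+3|b|^2+3-2\sum\ell_j$, we obtain for Kagome
\begin{equation}\label{eq:taylor}
w=3p^2+\tfrac32|q|^2+\tfrac32p|q|^2-\tfrac34\re q^3+O(\rho^4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $P=3(|a|-1)_+^2+\frac32|b|^2$ and $d=d(\lambda)$. The pair \eqref{eq:pair} and the expansion \eqref{eq:taylor} give $V(\lambda)\le P(\lambda)+Cd^3$.

For the lower bound, $P$ is convex and $C^1$. Its tangent plane $A$ at $\lambda$ satisfies $A\le P$ and has slope at most $Cd$. Since $A\le0$ on $SO(2)$, we have $A(F)\le Cd\,\rho(F)$. By \eqref{eq:coercive} there is a constant $M$ such that $A(F)\le w(F)$ whenever $\rho(F)\ge Md$. If $\rho(F)\le Md$ and $d$ is small, then \eqref{eq:taylor} gives $w(F)\ge P(F)-Cd^3\ge A(F)-Cd^3$. Now apply Lemma \ref{lem:avg} to $A-Cd^3$.
\end{proof}

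\section{A geometric argument: Kagome patterns with two gradients}

We now find all ways of deforming the Kagome lattice with two given gradients $F_0,F_1$ whose difference is invertible.

Let $y_j(z)=z\cdot(i\tau_j)/\sqrt3$, where the dot is the Euclidean inner product, so that $y_1+y_2+y_3=0$. We may take the lines of springs to be $\{y_j=n_j-\frac16\}$, $n_j\in\Z$. A triangle is bounded by one line from each family, and we label it by the triple $n\in\Z^3$. The labels that occur form $\Lambda_0\cup\Lambda_1$, where
\[
\Lambda_r=\{n\in\Z^3:n_1+n_2+n_3=r\}.
\]
The periods act by adding elements of $\Lambda_0$. The hexagons are the sets $\bigcap_j\{m_j-\frac16\le y_j\le m_j+\frac56\}$ with $m\in\Lambda_{-1}$. The two sides of hexagon $m$ parallel to $\tau_j$ belong to the triangles $m+e_j$ and $m+\mathbf 1-e_j$, where $\mathbf 1=(1,1,1)$.

A \emph{pattern} is a function $\chi$ from the triangles to $\{0,1\}$. If $F_T=F_{\chi(T)}$, the sum of the edge vectors around hexagon $m$ is, up to sign,
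\begin{equation}\label{eq:closure}
(F_1-F_0)\sum_{j=1}^3\big[\chi(m+e_j)-\chi(m+\mathbf 1-e_j)\big]\tau_j .
\end{equation}
This vanishes exactly when the three brackets are equal. We call the hexagon \emph{defective} otherwise, and we call $\chi$ \emph{compatible} if it has no defective hexagon.

\begin{proposition}\label{prop:patterns}
Every compatible pattern has a density $t(\chi)\in\mathcal D$, in the sense that the sum of $\chi$ over any $2L$ consecutive triangles along any line of springs is within $2$ of $2L\,t(\chi)$. A $k$-periodic compatible pattern of density $\frac12\pm\frac1{2N}$ exists if and only if $N$ divides $k$. There is a one-periodic compatible pattern of density $\frac12$.
\end{proposition}

\begin{proof}
\emph{Step 1: three functions of one variable.} Equality of the brackets with $j=2$ and $j=3$ reads
\[
\chi(m+e_2)+\chi(m+e_2+e_1)=\chi(m+e_3)+\chi(m+e_3+e_1).
\]
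For all $m$ together, this says that $\chi(n)+\chi(n+e_1)$, for $n\in\Lambda_0$, depends only on $n_1$. So $\chi$ is compatible if and only if there are functions $\phi_j:\Z\to\{0,1,2\}$ with
\begin{equation}\label{eq:phi}
\chi(n)+\chi(n+e_j)=\phi_j(n_j)\qquad(n\in\Lambda_0,\ j=1,2,3).
\end{equation}
Consider a line on which $n_i$ is fixed, and let $j\ne i$. Its triangles fall into consecutive pairs $(n,n+e_j)$, with $n_j$ running through the integers. The sum of $\chi$ over $2L$ consecutive triangles is therefore within $1$ of a sum of $L$ consecutive values of $\phi_j$. If two of the $\phi_j$ are identically $1$, every line can be treated with one of them, and $t(\chi)=\frac12$.

\emph{Step 2: the remaining patterns.} Suppose that at least two of the $\phi_j$ are not identically $1$. If $i\ne j$, we cannot have both $\phi_i(n_i)=0$ and $\phi_j(n_j)=2$. Indeed, these two coordinates determine a point $n\in\Lambda_0$, at which $\chi$ would be both $0$ and $1$. After replacing $\chi$ by $1-\chi$ if necessary, all the $\phi_j$ thus take values in $\{0,1\}$, and at least two of the sets $Z_j=\{\phi_j=0\}$ are nonempty.

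Let $m\in\Lambda_{-1}$. By \eqref{eq:phi}, the condition $m_j\in Z_j$ makes $\chi$ vanish on the four triangles around hexagon $m$ other than $m+e_j$ and $m+\mathbf 1-e_j$. Two of these conditions make $\chi$ vanish on all six triangles, and so they imply the third.

Fix $m$ satisfying all three, and let $Y_j=Z_j-m_j$. Then $0\in Y_j$, and whenever $x_1+x_2+x_3=0$, any two of the conditions $x_j\in Y_j$ imply the third. Setting one coordinate to zero gives $Y_i=-Y_j$ for all $i\ne j$. Hence the three sets are equal and symmetric, and they are closed under addition. They are therefore a subgroup $N\Z$. If $N=0$, Step 1 gives $t(\chi)=\frac12$. If $N\ge1$, a sum of $L$ consecutive values of $\phi_j$ is within $1$ of $L(1-1/N)$, so $t(\chi)=\frac12-\frac1{2N}$. If in addition $\chi$ is $k$-periodic, then so is $\phi_j$, and $N$ divides $k$.

\emph{Step 3: existence.} For $N\ge1$ let
\[
G(n)=\lceil n_1/N\rceil+\lceil n_2/N\rceil+\lfloor n_3/N\rfloor .
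\]
On $\Lambda_0\cup\Lambda_1$ we have $-(N-1)\le NG\le2N-1$, so $G\in\{0,1\}$. Put $\chi=G$ on $\Lambda_0$ and $\chi=1-G$ on $\Lambda_1$. This pattern is $N$-periodic. It satisfies \eqref{eq:phi}, with each $\phi_j$ equal to $0$ on one residue class mod $N$ and to $1$ elsewhere. Its density is $\frac12-\frac1{2N}$, and that of $1-\chi$ is $\frac12+\frac1{2N}$. Finally, the indicator function of $\Lambda_0$ is compatible and has density $\frac12$.
\end{proof}

Geometrically, $G$ cuts the plane into triangular domains of size $N$. Neighboring domains carry the two twins of the alternating pattern.

\section{The Kagome effective energy has no closed formula}\label{sec:noformula}

\subsection{A stress with two preferred states}

The quadratic part of \eqref{eq:taylor} is isotropic, but the term $\re q^3$ is not. Under a small shear stress it selects the orientation of a triangle.

\begin{lemma}\label{lem:wells}
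Let $\frac12<c<1$ and $\theta_0=\arccos(-c)$. For small $s>0$, define
\[
\sigma(F)=s\re b+\tfrac1{12}(1-4c^2)s^3\re a,\qquad g=w-\sigma .
\]
Then $g$ has exactly two minimizers $F_0,F_1$, and they tend to the rotations $e^{\mp i\theta_0}$ as $s\to0$. For fixed $s$ and every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $F$,
\begin{equation}\label{eq:wells}
\dist^2(F,\{F_0,F_1\})\le\varepsilon+C_\varepsilon\big(g(F)-\min g\big).
\end{equation}
\end{lemma}

\begin{proof}
If $R$ is a rotation nearest to $F$, then $g(F)-g(R)\ge C^{-1}\rho^2-Cs\rho$. So there is $M\ge1$, independent of $s$, such that
\begin{equation}\label{eq:far}
g(F)-\inf g\ge(2C)^{-1}\rho(F)^2\qquad\text{when }\rho(F)\ge Ms .
\end{equation}
On the compact set $\{\rho\le Ms\}$ write $F=e^{i\theta}(1+sp,sq)$. By \eqref{eq:taylor},
\[
s^{-2}g=3p^2+\tfrac32|q|^2-\re(e^{i\theta}q)+s\Big[\tfrac32p|q|^2-\tfrac34\re q^3-\tfrac1{12}(1-4c^2)\cos\theta\Big]+s^2r,
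\]
where $r$ is smooth in $(s,\theta,p,q)$ up to $s=0$. For small $s$ this is uniformly convex in $(p,q)$. Its minimizer is smooth in $(s,\theta)$ and equals $(0,e^{-i\theta}/3)$ at $s=0$. Using $\cos3\theta=4\cos^3\theta-3\cos\theta$, we find that the minimum value is
\[
m_s(\theta)=-\tfrac16-\tfrac s9\big(\cos^3\theta-3c^2\cos\theta\big)+O(s^2),
\]
with the error measured in $C^2$ as a function of $\theta$.

On $[-1,1]$ the function $x^3-3c^2x$ is largest only at $x=-c$, because $2c^3>\frac14>1-3c^2$. So the expression in parentheses has exactly two maximum points $\pm\theta_0$, and both are nondegenerate. For small $s$, all minimizers of $m_s$ lie near $\pm\theta_0$, and there is exactly one critical point near each. Moreover $m_s$ is even, since $g$ is invariant under $(a,b)\mapsto(\bar a,\bar b)$. Both critical points are thus minimizers. Finally, \eqref{eq:wells} follows from \eqref{eq:far} and the continuity of $g$ on $\{\rho\le Ms\}$.
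\end{proof}

\subsection{The proof of Theorem \ref{thm:comb}}

By moving the center of $B$ slightly and shrinking $B$, we may assume $\frac12<c<1$. By frame indifference we may assume that the center is $-cI$. Fix $s$ in Lemma \ref{lem:wells} so small that $\lambda_{1/2}\in B$ and $\det(F_1-F_0)>0$. This is possible because $\lambda_{1/2}\to-cI$ and $\det(F_1-F_0)\to4\sin^2\theta_0$. Let $A=\gamma(\sigma+\min g)$. By Lemma \ref{lem:avg}, every deformation $\lambda z+\psi$ with $\psi$ periodic satisfies
\begin{equation}\label{eq:excess}
\gamma\avg{w(F_T)}-A(\lambda)=\gamma\avg{g(F_T)-\min g}\ge0 .
\end{equation}
Thus $A\le\W$. If $t\in\mathcal D$, Proposition \ref{prop:patterns} provides a periodic compatible pattern of density $t$. The deformation with $F_T=F_{\chi(T)}$ has macroscopic gradient $\lambda_t$ and gives equality in \eqref{eq:excess}.

Conversely, suppose $\W(\lambda_t)=A(\lambda_t)$. We must allow for competitors that are only nearly compatible, and that use different densities in different regions. Take a minimizing sequence $u^\nu=\lambda_tz+\psi^\nu$, whose periods may grow. We suppress $\nu$ and write $o(1)$ for quantities that vanish as $\nu\to\infty$.

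\emph{Step 1: few hexagons are defective.} Let $F_{\chi(T)}$ be the nearer of $F_0,F_1$ to $F_T$ (taking $F_0$ in a tie), and put $E_T=F_T-F_{\chi(T)}$. By \eqref{eq:wells} and \eqref{eq:excess}, $\avg{|E_T|^2}=o(1)$. At a defective hexagon the vector \eqref{eq:closure} is bounded away from zero, since it has finitely many possible values. The actual deformed hexagon closes, so the sum of $|E_T|^2$ around it is bounded away from zero too. Hence the fraction of defective hexagons is $o(1)$.

\emph{Step 2: coarse-grained gradients.} Let $z$ range over the nodes where lines of directions $\tau_1$ and $\tau_2$ cross; these form one orbit of the period lattice. Fix $L\in\mathbb N$, put $h_j=2L\tau_j$, and define matrices $G^\pm(z)$ by
\[
G^\pm(z)h_j=\pm\big(u(z\pm h_j)-u(z)\big),\qquad j=1,2 .
\]
Then $G^\pm(z)\tau_j$ is the mean of $F_T\tau_j$ over $2L$ consecutive triangles on a line.

The space of patterns is compact in the product topology. So there is $L'$, depending only on $L$, with the following property: a pattern without defects within distance $L'$ of $z$ agrees, within distance $10L$ of $z$, with some compatible pattern. By Step 1 this applies to all but a fraction $o(1)$ of the nodes $z$. At such nodes let $t(z)\in\mathcal D$ be the density of the compatible pattern, and at the others let $t(z)=\frac12$. We make these choices periodically. Proposition \ref{prop:patterns} gives
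\begin{equation}\label{eq:coarse}
\avg{|G^\pm(z)-\lambda_{t(z)}|^2}\le C/L^2+o(1),
\end{equation}
with $C$ independent of $L$.

\emph{Step 3: the density is constant.} Let $\omega(h)=\avg{\psi(z+h)\wedge\psi(z)}$ for periods $h$ of the lattice, where $\wedge$ is the determinant of two vectors. By periodicity $\omega$ is odd. Expanding gives
\[
(h_1\wedge h_2)\,\avg{\det(G^\pm-\lambda_t)}=\pm\big[\omega(h_1-h_2)-\omega(h_1)+\omega(h_2)\big].
\]
Hence $\avg{\det(G^+-\lambda_t)+\det(G^--\lambda_t)}=0$. Since $\lambda_{t(z)}-\lambda_t=(t(z)-t)(F_1-F_0)$, we deduce from \eqref{eq:coarse} that
\[
\det(F_1-F_0)\,\dist^2(t,\mathcal D)\le\det(F_1-F_0)\,\avg{(t(z)-t)^2}\le C/L+o(1).
\]
Let $\nu\to\infty$ and then $L\to\infty$. As $\mathcal D$ is closed, $t\in\mathcal D$.

\emph{Step 4: the size of the cell.} Let $t=\frac12\pm\frac1{2N}$. If $N$ divides $k$, the pattern used above can be taken $k$-periodic, so $\W_k(\lambda_t)=\W(\lambda_t)$. Conversely, if this equality holds, we can take the minimizing sequence $k$-periodic. Along a subsequence $\chi$ is then a fixed pattern, and by Step 1 it is compatible. Since $\avg{F_T}=\lambda_t$ and $E_T\to0$, its density is $t$. Proposition \ref{prop:patterns} shows that $N$ divides $k$. \qed

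\section{An exact formula for the Rotating Squares metamaterial}

We prove parts (a) and (c) of Theorem \ref{thm:rs} here. Part (b) is then a finite-dimensional calculation, given in Appendix \ref{app}.

\subsection{A discrete Cauchy--Riemann estimate}

Let $u_E,u_W,u_N,u_S$ be the values of $u$ at the right, left, top and bottom vertices of the square $x\in\Z^2$. Put
\[
X=\frac{u_E-u_W}{\sqrt2},\qquad Y=\frac{u_N-u_S}{\sqrt2},\qquad h=\frac{u_N+u_S-u_E-u_W}{\sqrt2}.
\]
Let $F(x)=(a(x),b(x))$ be the matrix with columns $X,Y$, so that $X=a+b$ and $Y=i(a-b)$. The two triangles of the square have gradients $F\pm H$, where $Hz=h\im z$. Their mean energy is
\[
\widetilde w(F,h)=\tfrac12\big[w(F+H)+w(F-H)\big].
\]
We cannot control $F$ itself by the energy, since neighboring squares may counter-rotate. We therefore work with $\bar F(x)=\frac12(F(x)+F(x+e_1))$. Let $J$ be the quadratic form $J(a,b)=|a|^2-2|b|^2$.

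\begin{lemma}\label{lem:CR}
If $u=\lambda z+\psi$ with $\psi$ periodic, then $\avg{\bar F}=\lambda$ and $\avg{J(\bar F-\lambda)}\le2\avg{|h|^2}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:avg}. Let $S_j$ be the shift by $e_j$. Since $S_1u_W=u_E$ and $S_2u_S=u_N$,
\[
(S_1-1)(u_E+u_W)=\sqrt2\,(S_1+1)X,\qquad(S_2-1)(u_N+u_S)=\sqrt2\,(S_2+1)Y .
\]
It follows that
\[
(S_1-1)(S_2-1)h=(S_1-1)(S_2+1)Y-(S_2-1)(S_1+1)X .
\]
The functions $a,b,h$ are periodic. At a frequency $\xi$, with $s_j=\sin(\xi_j/2)$ and $c_j=\cos(\xi_j/2)$, their Fourier coefficients satisfy
\[
(s_2c_1-is_1c_2)\,\hat a+(s_2c_1+is_1c_2)\,\hat b=-is_1s_2\,\hat h .
\]
The two coefficients on the left have the same modulus $\mu$, and $\mu\ge|s_2c_1|$. If $\mu>0$ we conclude that
\[
|c_1\hat a|\le|c_1\hat b|+|\hat h| .
\]
If $\mu=0$ and $\xi\ne0$ mod $2\pi$, then $c_1=0$, and this inequality is trivial. The multiplier of $\frac12(1+S_1)$ has modulus $|c_1|$. Squaring and summing over the nonzero frequencies proves the lemma.
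\end{proof}

\subsection{The one-cell formula near $K\setminus\{0\}$}

We first record two properties of the energy of a square:
\begin{align}
\widetilde w(F,h)&\ge C^{-1}\big(\rho(F)^2+|h|^2\big)&&\text{for all }F,h,\label{eq:sq1}\\
\widetilde w(F,h)&\ge w(F)+C^{-1}|h|^2&&\text{if $\rho(F)+|h|$ is small.}\label{eq:sq2}
\end{align}
For \eqref{eq:sq1}, let $R_\pm$ be rotations nearest to $F\pm H$. These two matrices have the same first column, and a rotation is determined by its first column. So $|R_+-R_-|\le C(\rho(F+H)+\rho(F-H))$. The same bound then holds for $|H|$ and $\rho(F)$, and we apply \eqref{eq:coercive}. For \eqref{eq:sq2}, note that $\widetilde w$ is smooth near $SO(2)\times\{0\}$ and even in $h$. By \eqref{eq:sq1} its Hessian in $h$ is positive definite on that set, hence also nearby.

Fix $\lambda_0\in K\setminus\{0\}$. By frame indifference we take $\lambda_0=(c,0)$ with $0<c\le1$. Describe a pair of squares by $Z=(F,F',h,h')$, let $\bar F=\frac12(F+F')$, and define
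\begin{align*}
\Gamma(Z)&=\tfrac12\big[\widetilde w(F,h)+\widetilde w(F',h')\big]+\delta\big[J(\bar F-\lambda_0)-|h|^2-|h'|^2\big],\\
\Psi(\lambda)&=V(\lambda)+\delta J(\lambda-\lambda_0),\\
r(Z)^2&=|\bar F-\lambda_0|^2+\rho(F)^2+\rho(F')^2+|h|^2+|h'|^2 .
\end{align*}
The $b$-component of $\bar F-\lambda_0$ is at most $\frac12(\rho(F)+\rho(F'))$ in modulus. By \eqref{eq:sq1} and \eqref{eq:sq2}, we can therefore fix $\delta>0$ so small that
\begin{equation}\label{eq:Gamma}
\Gamma(Z)\ge C^{-1}r(Z)^2\ \text{ for all }Z,\qquad\Gamma(Z)\ge\Psi(\bar F)\ \text{ if $r(Z)$ is small.}
\end{equation}

\begin{lemma}\label{lem:convex}
$\Psi$ is convex on a ball centered at $\lambda_0$, and $0\le\Psi(\lambda)\le C|\lambda-\lambda_0|^2$.
\end{lemma}

\begin{proof}
We have $\Psi(\lambda)=\inf_Df(\lambda,D)$, where $f(\lambda,D)=\Gamma(\lambda+D,\lambda-D,0,0)$ is even in $D$. The bounds on $\Psi$ follow from \eqref{eq:Gamma} and $V\le Cd^2$.

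Since $c>0$, the only two rotations with mean $\lambda_0$ are $\lambda_0\pm D_0$, where $D_0=(i\sqrt{1-c^2},0)$. For $\lambda$ near $\lambda_0$, \eqref{eq:Gamma} thus allows us to restrict the infimum to any fixed neighborhood of $D_0$. There $f$ is real-analytic. Write $D=(\alpha_1+i\alpha_2,\beta)$. By \eqref{eq:Gamma} and \eqref{eq:coercive}, $f$ is comparable near $(\lambda_0,D_0)$ to $|\lambda-\lambda_0|^2+\rho(\lambda_0+D)^2+\rho(\lambda_0-D)^2$. Since $|c\pm\alpha|^2-1=|\alpha|^2+c^2-1\pm2c\alpha_1$ for $\alpha=\alpha_1+i\alpha_2$, this gives
\begin{equation}\label{eq:f}
f(\lambda,D)\asymp|\lambda-\lambda_0|^2+|\beta|^2+\alpha_1^2+(\alpha_2^2+c^2-1)^2 .
\end{equation}

If $c<1$, then \eqref{eq:f} shows that $(\lambda_0,D_0)$ is a nondegenerate minimum. So $f$ is jointly convex nearby, and minimizing over $D$ in a small ball preserves convexity.

If $c=1$, then $D_0=0$ and the minimum is degenerate in $\alpha_2$. The Hessian in $(\alpha_1,\beta)$ is still positive definite. By the implicit function theorem, minimizing in these variables gives an analytic function of $(\lambda,\alpha_2)$. It is even in $\alpha_2$, so it equals $f_1(\lambda,\alpha_2^2)$ with $f_1$ analytic near $(\lambda_0,0)$. By \eqref{eq:f},
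\[
f_1(\lambda,y)\asymp|\lambda-\lambda_0|^2+y^2\qquad\text{for }y\ge0 .
\]
Thus the gradient of $f_1$ vanishes at $(\lambda_0,0)$. Its Hessian there is positive on a closed half-space, and so is positive definite. Hence $f_1$ is jointly convex nearby, and so is $\Psi(\lambda)=\min_{0\le y\le y_0}f_1(\lambda,y)$ for small $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rs}(a)]
Choose $r_0>0$ so that $\Psi$ is convex on the closed ball of radius $r_0$ about $\lambda_0$, and so that the second inequality in \eqref{eq:Gamma} holds for $r(Z)\le r_0$. Let $\lambda$ be close to $\lambda_0$, and let the linear function $\sigma$ be a subgradient of $\Psi$ at $\lambda$. By Lemma \ref{lem:convex}, $|\sigma|\le C|\lambda-\lambda_0|$. We claim that
\begin{equation}\label{eq:calib}
\Gamma(Z)\ge\Psi(\lambda)+\sigma(\bar F-\lambda)\qquad\text{for all }Z .
\end{equation}
If $r(Z)\le r_0$, this follows from \eqref{eq:Gamma} and convexity. If $r(Z)>r_0$, the left side is at least $C^{-1}r_0\,r(Z)$ and the right side is at most $C|\lambda-\lambda_0|\,r(Z)$. So \eqref{eq:calib} holds once $\lambda$ is close enough to $\lambda_0$.

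Now let $u=\lambda z+\psi$, with $\psi$ of any period. Apply \eqref{eq:calib} to the squares $x$ and $x+e_1$, and average over $x$. Since $\avg{\bar F}=\lambda$, we have $\avg{J(\bar F-\lambda_0)}=\avg{J(\bar F-\lambda)}+J(\lambda-\lambda_0)$. We obtain
\[
\avg{w(F_T)}+\delta\big[\avg{J(\bar F-\lambda)}-2\avg{|h|^2}\big]\ge V(\lambda).
\]
The bracket is nonpositive by Lemma \ref{lem:CR}. Hence $\W(\lambda)\ge V(\lambda)$, and Lemma \ref{lem:avg} gives $\W\le\W_1\le V$.
\end{proof}

\subsection{Failure of the one-cell formula at total collapse}

In the coordinates $F=e^{i\theta}(1+p,q)$, with $q=q_1+iq_2$, the three springs have linearized strains $p\pm q_2$ and $p+q_1$. Thus $w=Q(p,q)+O(\rho^3)$, where
\begin{equation}\label{eq:Q}
Q(p,q)=2p^2+2q_2^2+2(p+q_1)^2=(2p+q_1)^2+q_1^2+2q_2^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rs}(c)]
A one-periodic deformation has just two kinds of squares, so \eqref{eq:sq1} and \eqref{eq:sq2} give $\W_1=V$ near $K$. Let $\lambda^0=(0,\varepsilon)$ with $\varepsilon>0$ small. Consider a nearly optimal pair $e^{i\theta_\pm}(1+p_\pm,q_\pm)$ with mean $\lambda^0$; it has $p_\pm,q_\pm=O(\varepsilon)$. The constraint on the mean forces $p_+=p_-=p$, $e^{i\theta_-}=-e^{i\theta_+}$, and $|q_+-q_-|=2\varepsilon$. By convexity of $Q$,
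\[
\tfrac12\big[Q(p,q_+)+Q(-p,-q_-)\big]\ge Q\big(0,\tfrac12(q_+-q_-)\big)=2\varepsilon^2 .
\]
Since $Q$ is even, $\W_1(\lambda^0)\ge2\varepsilon^2-C\varepsilon^3$.

Next let $\lambda^\pm=\varepsilon(\pm\frac i2,1\mp\frac i2)$. Taking $D$ to be the rotation $e^{i\theta}$ in \eqref{eq:V} gives
\[
V(\lambda^\pm)\le\varepsilon^2Q\big(\pm\tfrac12\sin\theta,(1\mp\tfrac i2)e^{-i\theta}\big)+C\varepsilon^3=\varepsilon^2\big(\tfrac52\pm\sin2\theta\big)+C\varepsilon^3 .
\]
We choose $\theta=\mp\pi/4$. The matrices $\lambda^\pm$ have mean $\lambda^0$ and agree on horizontal vectors. So we can laminate the two one-periodic deformations in horizontal strips of thickness $L$ periods. The gradients at the interfaces are bounded independently of $L$, and contribute $O(1/L)$ to the mean energy. Letting $L\to\infty$ gives $\W(\lambda^0)\le\frac32\varepsilon^2+C\varepsilon^3$, which is less than $\W_1(\lambda^0)$ for small $\varepsilon$.
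\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:rs}(b)}\label{app}

By part (a) it suffices to expand $V$. By frame indifference take $a>0$, so that $b=\beta_1+i\beta_2$. Let $\lambda\to(c_0,0)$, where $c_0=\cos\theta_0$ and $0\le\theta_0<\pi/2$, and write $d=d(\lambda)$.

Since $V\le Cd^2$, only pairs $F_\pm=e^{i\theta_\pm}(1+p_\pm,q_\pm)$ with $p_\pm,q_\pm=O(d)$ matter. Their mean energy is $\frac12\sum_\pm Q(p_\pm,q_\pm)+O(d^3)$. By the triangle inequality, the constraint $\frac12\sum_\pm e^{i\theta_\pm}(1+p_\pm)=a$ can be solved for the angles exactly when
\[
\tfrac12|p_+-p_-|\le a\le1+\tfrac12(p_++p_-).
\]
The first inequality is automatic, since $c_0>0$. The solutions satisfy $\theta_\pm\to\pm\theta_0$ or $\theta_\pm\to\mp\theta_0$, and both alternatives are available. We may label the pair so that the first holds. Replacing $\theta_\pm$ by $\pm\theta_0$ in the constraint on $b$ requires changes of size $o(d)$ in $q_\pm$, which change the energy by $o(d^2)$. Therefore
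\[
V(\lambda)=o(d^2)+\min\Big\{\tfrac12\sum_\pm Q(p_\pm,q_\pm):\ \tfrac12\sum_\pm e^{\pm i\theta_0}q_\pm=b,\quad\tfrac12(p_++p_-)\ge a-1\Big\}.
\]
The minimizers found below are $O(d)$, as this reduction requires.

If $c_0<1$, the inequality constraint is inactive, and we choose $p_\pm$ to cancel the first square in the last expression of \eqref{eq:Q}. What remains is a least-squares problem for the form $q\cdot Mq$ with $M=\operatorname{diag}(1,2)$. Writing $R_\pm$ for the rotations by $\pm\theta_0$, its value is $b\cdot M_*^{-1}b$, where
\[
M_*=\tfrac12\sum_\pm R_\pm M^{-1}R_\pm^T=\operatorname{diag}\Big(\frac{1+c_0^2}2,\frac{2-c_0^2}2\Big).
\]
This is the stated formula, since $c\to c_0$ and $(2a-2+\beta_1)_+=0$ near the limit point.

If $c_0=1$, then $\theta_0=0$. By convexity we may take $p_\pm=p$ and $q_\pm=b$. Minimizing over $p\ge a-1$ gives $(2a-2+\beta_1)_+^2+\beta_1^2+2\beta_2^2$. This again agrees with the stated formula, since $c\to1$. \qed

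\end{document}
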